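\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\title{Threshold Policies and Balanced Search Sequences\\ for a Moving Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a target that moves between two sites according to a Markov chain,
we prove that the expected cost of finding it is minimized by a
threshold policy. This holds for all transition probabilities, overlook
probabilities and inspection costs, with or without discounting, and
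settles a conjecture made by Ross in 1983. For nondegenerate data we
show more: the optimal policy compares the ratio of the two costs with a
continuous increasing index, and for a positively correlated chain every
optimal search sequence is a balanced word after an initial run. As a
consequence, two-state restless bandits with missed detections are
Whittle indexable for every discount factor. The proof rests on an exact
formula for switching two consecutive inspections, in which letters
placed symmetrically about the switch have no effect on the sign.
\end{abstract}

\section{Introduction}

A classical problem of optimal search asks how to find a target hidden
at one of two sites, labelled $0$ and $1$, at least expected cost. One
site is inspected in each period. An inspection of site $i$ costs
$c_i>0$ and, if the target is there, overlooks it with probability
$a_i$. For a target that stays in place, it is optimal to inspect the
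site with the larger detection probability per unit cost; see Matula
\cite{Matula} for this rule of Blackwell and for the sequences it
produces. Pollock \cite{Pollock} let the target move between inspections
according to a Markov chain with transition matrix
$P=(P_{ij})_{i,j\in\{0,1\}}$. The greedy rule is then no longer optimal.

Call the conditional probability that the target is at site $1$ the
\emph{belief}. Ross \cite[Chapter~III]{Ross} conjectured that it is
optimal to inspect site $1$ exactly when the belief is at least some
threshold. Weber \cite{Weber} proved the continuous-time analogue. In
discrete time, MacPhee and Jordan \cite{MJ} proved the conjecture when
the sites have equal costs and equal overlook probabilities, when the
overlook probabilities are small, and for a large range of transition
matrices. We know of no earlier proof covering all parameters.

Throughout, costs are discounted by a factor $\beta\in(0,1]$ per period,
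and $a_0,a_1\in[0,1]$. When $\beta=1$, which is Ross's setting, we
require $a_0,a_1<1$. Our first result proves the conjecture.

\begin{theorem}\label{thm:ross}
For all $P,a_0,a_1,\beta,c_0,c_1$, there is $t\in[0,1]\cup\{\infty\}$
such that inspecting site $1$ exactly when the belief is at least $t$ is
optimal from every initial belief. With the other data fixed, $t$ can be
chosen to be a nondecreasing function of $c_1/c_0$.
\end{theorem}

Away from degenerate cases we can describe all optimal decisions. Put
\[
 \delta:=\det P=P_{11}-P_{01}.
\]
Call the data \emph{regular} if all entries of $P$ are positive,
$\delta\ne0$, and $0<a_0a_1<1$. The next theorem extends the index form
of Blackwell's rule to a moving target.

\begin{theorem}\label{thm:index}
For regular data there is a continuous, strictly increasing function
$\gamma:[0,1]\to(0,\infty)$, independent of the costs, with the
following property. At belief $p$, site $1$ is optimal if and only if
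$\gamma(p)\ge c_1/c_0$, and site $0$ is optimal if and only if
$\gamma(p)\le c_1/c_0$.
\end{theorem}

A formula for $\gamma$ is given in \eqref{eq:index}. The sites to be
inspected while the target remains unfound form an infinite binary word.
A word is \emph{balanced} if the numbers of ones in any two of its
factors of equal length differ by at most one.

\begin{theorem}\label{thm:words}
Let the data be regular, and fix any initial belief.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta<0$, some optimal word alternates for finitely many
steps and is constant from then on.
\item If $\delta>0$, every optimal word has the form $i^ku$, where
$i\in\{0,1\}$, $k\ge0$, and $u$ is balanced. The frequency of ones
depends neither on the optimal word nor on the initial belief, and it
takes every value in $[0,1]$ as $c_1/c_0$ varies.
\end{enumerate}
\end{theorem}

In particular, when $\delta>0$ there are costs for which no optimal word
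is eventually periodic.

These results also apply to restless bandits \cite{Whittle}. Consider an
arm whose hidden state in $\{0,1\}$ evolves by $P$. Playing it in state
$1$ gives a success, worth one unit, with probability $1-\epsilon$.
Playing it in state $0$ gives none. The player sees only whether a
success occurred. Resting gives no information and earns a subsidy $m$.
The arm is \emph{indexable} if the set of beliefs at which resting is
optimal increases from $\varnothing$ to $[0,1]$ as $m$ increases. The
least subsidy for which resting is optimal at $p$ is then the
\emph{Whittle index} of $p$. Liu and Zhao \cite{LZ} proved indexability
for $\epsilon=0$. For $\epsilon>0$, Liu, Weber and Zhang \cite{LWZ}
obtained threshold optimality and indexability under restrictions on the
discount factor, and Ni\~no-Mora \cite{NM} verified sufficient
conditions for indexability in several ranges of thresholds.

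\begin{corollary}\label{cor:bandit}
Let $P$ have positive entries and let $0<\epsilon<1$. For every discount
factor $0<\beta<1$, the arm is indexable, and its Whittle index is a
continuous, strictly increasing function of the belief.
\end{corollary}

Our starting point is the balancing switch of Wang \cite{Wang}, which is
related to the block reversals of De Luca and Zamboni \cite{DZ}. Wang
compares the independence polynomials of cyclically linked cliques by
reversing a block of the word of clique sizes. The difference factors
exactly, and letters that mirror each other contribute only a positive
factor. Proposition~\ref{prop:mirror} is the corresponding identity for
the probability that a search fails. Palindromes and balanced words were
used earlier by Dance and Silander \cite{DS} to prove indexability of
scalar Kalman-filter bandits, and our comparison of the two words that
start at a threshold follows their example. The division into cases by
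the sign of $\delta$ and the fixed points of the belief maps is in the
spirit of \cite{MJ}.

\paragraph{Our approach.}
The cost of a word is a sum of failure probabilities over all its
prefixes, and a switch also changes the best continuation. For
$\delta>0$, we show that this second effect works in the same direction
as the switch itself. The openings $10$ and $01$, each continued
optimally, therefore exchange their order at most once, and a threshold
follows. For $\delta<0$, the Cayley--Hamilton theorem reduces the
problem to a small family of words. To pass from a threshold to an
index, we transform one word starting at the threshold into the other by
switches. Palindromic factors ensure that all the relevant terms change
with the same sign.

\section{Preliminary}\label{sec:prelim}

\subsection{Search words and the optimality equation}

Until the target is found, the searcher learns only that the earlier
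inspections failed. A deterministic policy is thus an infinite word
$w=w_1w_2\cdots$ over $\{0,1\}$, and a randomized policy is a mixture of
words. We write $z^R$ for the reversal of a finite word $z$, and call
$z$ a \emph{palindrome} if $z=z^R$. The empty word is allowed.

Coordinates of vectors are indexed by $0$ and $1$. Put $x_p=(1-p,p)$,
$\one=(1,1)^T$, $c_*=\min(c_0,c_1)$, and
\[
 D_0=\diag(a_0,1),\quad D_1=\diag(1,a_1),\quad M_i=D_iP,\quad
 M_z=M_{z_1}\cdots M_{z_n}.
\]
From belief $p$, all inspections in $z$ fail with probability
$S_p(z):=x_pM_z\one$. The expected discounted number of inspections of
site $i$ under $w$ is
\[
 N_i(p;w):=\sum_{n\ge0:\ w_{n+1}=i}\beta^nS_p(w_1\cdots w_n).
\]
The cost of $w$ is $c_0N_0(p;w)+c_1N_1(p;w)=x_pv(w)$, where
\begin{equation}\label{eq:v}
 v(w):=\sum_{n\ge0}\beta^nc_{w_{n+1}}M_{w_1\cdots w_n}\one,
 \qquad v(iu)=c_i\one+\beta M_iv(u).
\end{equation}
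Both coordinates of $v(w)$ are at least $c_*$. For a nonnegative row
vector $x$ and a finite word $z$, set $V(x)=\inf_wxv(w)$ and
$Q_z(x)=\inf_uxv(zu)$, with $0\cdot\infty=0$. We abbreviate $V(x_p)$ and
$Q_z(x_p)$ to $V(p)$ and $Q_z(p)$. By \eqref{eq:v},
\begin{equation}\label{eq:bellman}
 V=\min(Q_0,Q_1),\qquad Q_i(x)=c_i\,x\one+\beta V(xM_i).
\end{equation}
Site $i$ is \emph{optimal} at the beliefs in
\[
 A_i:=\{p\in[0,1]:Q_i(p)=V(p)\}.
\]

\begin{lemma}\label{lem:dp}
For fixed $\beta$, the function $V$ is finite and jointly continuous in
$x,P,a_0,a_1,c_0,c_1$. In particular, $A_0$ and $A_1$ are closed. A
policy that always inspects an optimal site is optimal. For regular
data, every optimal word always inspects an optimal site, and $v(w)$ and
$N_i(p;w)$ are bounded and continuous in $w$ for the product topology.
\end{lemma}

\begin{proof}
Let $V_n$ be the least cost of the first $n$ periods. It is a minimum of
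finitely many polynomials. If $\beta<1$, then $V_n\to V$ locally
uniformly. If $\beta=1$, choosing sites by a fair coin shows that
$V(x)\le\Lambda\,x\one$, where $\Lambda=2\max_ic_i/\min_i(1-a_i)$. A
word $z$ of length $n$ attaining $V_n(x)$ satisfies
$nc_*\,xM_z\one\le V_n(x)\le\Lambda\,x\one$. Hence
\[
 0\le V(x)-V_n(x)\le V(xM_z)\le\frac{\Lambda^2\,x\one}{nc_*},
\]
and the convergence is again locally uniform.

Iterating \eqref{eq:bellman} along a policy that uses optimal sites
bounds the cost of its first $n$ periods by $V$, for every $n$. Such a
policy is therefore optimal.

For regular data there is $\theta<1$ with
$\beta^2M_iM_j\one\le\theta\one$ for all $i,j$. The series defining $v$
and $N_i$ thus converge uniformly in $w$. Telescoping gives
\[
 x_pv(w)-V(p)=\sum_{n\ge0}\beta^n
       (Q_{w_{n+1}}-V)(x_pM_{w_1\cdots w_n}).
\]
The terms are nonnegative and the vectors $x_pM_{w_1\cdots w_n}$ are
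nonzero, so an optimal word uses an optimal site at every step.
\end{proof}

From now on the data are regular, except in the proof of
Theorem~\ref{thm:ross}.

\subsection{Belief maps}

After the inspections in $z$ fail, the belief $p$ becomes
$\varphi_z(p)$, defined by
\[
 x_pM_z=S_p(z)\,x_{\varphi_z(p)}.
\]
Note the order of composition: $\varphi_{zz'}=\varphi_{z'}\circ\varphi_z$.
Let $\pi=P_{01}/(P_{01}+P_{10})$ be the stationary probability of site
$1$.

\begin{lemma}\label{lem:maps}
Let $z$ be a nonempty finite word.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\varphi_z$ has a unique fixed point $\pi_z$. It lies in
$(0,1)$ and attracts every orbit.
\item If $\delta^{|z|}<0$, then $\varphi_z$ is strictly decreasing. If
$\delta^{|z|}>0$, it is strictly increasing, and $\varphi_z(p)$ lies
strictly between $p$ and $\pi_z$ whenever $p\ne\pi_z$.
\item For $0<p<1$, both $\varphi_0(p)-\varphi_1(p)$ and $\pi_0-\pi_1$
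have the sign of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Perron--Frobenius theorem for the positive matrix $M_z$.
The map $\varphi_z$ is fractional linear, and its derivative has the
sign of $\det M_z$, which is that of $\delta^{|z|}$. Moreover,
$\varphi_z(p)-p$ is positive at $0$, negative at $1$, and zero only at
$\pi_z$. It therefore has the sign of $\pi_z-p$. This proves (ii).

Before the target moves, failure at site $0$ divides the odds $p/(1-p)$
by $a_0$, and failure at site $1$ multiplies them by $a_1<1/a_0$. The
move then applies $y\mapsto P_{01}+\delta y$ to the belief. This gives
the first claim of (iii). Taking $p=\pi_1$ gives the second.
\end{proof}

\subsection{Balanced words}

A set of finite words is \emph{balanced} if the numbers of ones in any
two members of equal length differ by at most one. We use two classical
facts from \cite[Section~2.1]{Lothaire}. A cyclic form of the first is
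the shortest-imbalance lemma in \cite{Wang}.

\begin{lemma}\label{lem:balance}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a set of finite binary words is closed under taking factors and
is not balanced, then it contains $0z0$ and $1z1$ for some palindrome
$z$.
\item In a balanced infinite word, the ones have a frequency $\rho$, and
the number of ones in each factor of length $n$ is within $1$ of
$n\rho$.
\end{enumerate}
\end{lemma}

\section{Switching inspections and exact identities}\label{sec:switch}

\subsection{Two different inspections}

Direct multiplication gives
\begin{equation}\label{eq:K}
 K:=D_1PD_0-D_0PD_1
 =(1-a_0a_1)\begin{pmatrix}0&P_{01}\\-P_{10}&0\end{pmatrix},
 \qquad M_{10}-M_{01}=KP.
\end{equation}
We first read off the effect of a switch on beliefs and on costs.

\begin{lemma}\label{lem:switch}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p\in[0,1]$, the difference
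$\varphi_{10}(p)-\varphi_{01}(p)$ has the sign of $\delta$.
\item If $c_1\ge c_0$, then every infinite word $u$ satisfies
\[
 [v(10u)-v(01u)]_0\ge\kappa:=\beta^2(1-a_0a_1)P_{01}c_*>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The positive vectors $x_pD_1PD_0$ and $x_pD_0PD_1$ differ by the nonzero
vector $(1-a_0a_1)(-pP_{10},(1-p)P_{01})$. After normalization, the
first gives strictly more weight to site $1$. Applying $P$ proves (i).
By \eqref{eq:v} and \eqref{eq:K},
\[
 [v(10u)-v(01u)]_0=c_1(1-\beta a_0)-c_0(1-\beta)
       +\beta^2(1-a_0a_1)P_{01}[Pv(u)]_1,
\]
which proves (ii).
\end{proof}

The effect on a later failure probability is found by reading the
intervening inspections backwards.

\begin{proposition}\label{prop:mirror}
For every finite word $z$ and every belief $p$,
\begin{equation}\label{eq:mirror}
 S_p(10z)-S_p(01z)
 =(1-a_0a_1)(P_{01}+P_{10})\,S_\pi(z^R)\,
   \bigl(\varphi_{z^R}(\pi)-p\bigr).
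\end{equation}
\end{proposition}

\begin{proof}
Put $h=PM_z\one$. By \eqref{eq:K}, the left side equals
\[
 x_pKh=(1-a_0a_1)\bigl((1-p)P_{01}h_1-pP_{10}h_0\bigr).
\]
The matrix $\Pi=\diag(P_{10},P_{01})$ commutes with $D_0$ and $D_1$, and
$\Pi P=P^T\Pi$. Move $\Pi$ through the product $\Pi h$ and transpose.
Since $(P_{10},P_{01})=(P_{01}+P_{10})x_\pi$ and $x_\pi P=x_\pi$, this
gives
\[
 (P_{10}h_0,\,P_{01}h_1)=(P_{10},P_{01})PM_{z^R}
 =(P_{01}+P_{10})S_\pi(z^R)\,(1-q,q),
\]
where $q=\varphi_{z^R}(\pi)$. Finally, $(1-p)q-p(1-q)=q-p$.
\end{proof}

Suppose that $\delta>0$ and that the switch is preceded by $z^R$, so
that $p=\varphi_{z^R}(y)$ for some $y$. Then \eqref{eq:mirror} has the
sign of $\pi-y$, whatever $z$ is. This is the cancellation of mirrored
letters that we take from \cite{Wang}.

\subsection{Two equal inspections}

\begin{lemma}\label{lem:repeat}
Let $\delta<0$ and $i\in\{0,1\}$. If a word $iiu$ is optimal at $p$,
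then so is $i^\infty$.
\end{lemma}

\begin{proof}
Put $L=\beta M_i$, $\sigma=\operatorname{tr}L>0$, and $\eta=-\det L>0$.
The eigenvalues of $L$ are real and lie in $(-1,1)$, so
$1-\sigma-\eta=\det(I-L)>0$. By \eqref{eq:v},
$v(iw)-v(i^\infty)=L(v(w)-v(i^\infty))$ for every $w$. The identity
$L^2=\sigma L+\eta I$ now yields
\[
 v(iiu)=\sigma v(iu)+\eta v(u)+(1-\sigma-\eta)v(i^\infty).
\]
Thus the cost of $iiu$ is a convex combination, with positive weights,
of three costs that are at least $V(p)$. If it equals $V(p)$, so do all
three.
\end{proof}

\section{Optimal first inspections}\label{sec:threshold}

This section establishes the threshold property for regular data.

\begin{theorem}\label{thm:order}
If $p\in A_0$ and $p'\in A_1$, then $p\le p'$.
\end{theorem}

\subsection{Positively correlated motion}

We begin by comparing the openings $10$ and $01$ when each has its own
optimal continuation.

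\begin{lemma}\label{lem:crossing}
If $\delta>0$, there is $\tau\in\mathbb R$ such that
$G(p):=Q_{10}(p)-Q_{01}(p)$ has the sign of $\tau-p$ for all
$p\in[0,1]$.
\end{lemma}

\begin{proof}
The statement is unchanged when the sites are relabelled, so assume
$c_1\ge c_0$. For $s\ge0$, put
\[
 g(s)=Q_{10}\bigl((s,1)\bigr)-Q_{01}\bigl((s,1)\bigr)
     =(1+s)\,G\!\left(\frac1{1+s}\right).
\]
Each of the two terms is a minimum of affine functions of $s$ with
uniformly bounded slopes. Both are therefore Lipschitz, and
differentiable at almost every $s>0$. Fix such an $s$, put $p=1/(1+s)$,
and choose words $u$ and $u'$ optimal at $\varphi_{10}(p)$ and
$\varphi_{01}(p)$, respectively. Then $10u$ and $01u'$ attain the two
minima, so
\begin{equation}\label{eq:derivative}
\begin{aligned}
 g'(s)&=[v(10u)-v(01u')]_0\\
 &=[v(10u)-v(01u)]_0+\beta^2\bigl[M_{01}(v(u)-v(u'))\bigr]_0.
\end{aligned}
\end{equation}

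Consider the affine function $\ell(y)=x_y(v(u)-v(u'))$. The choice of
$u$ and $u'$ gives $\ell(\varphi_{01}(p))\ge0\ge\ell(\varphi_{10}(p))$.
Also $\varphi_{01}(0)\le\varphi_{01}(p)<\varphi_{10}(p)$, by
Lemma~\ref{lem:switch}(i). Hence $\ell(\varphi_{01}(0))\ge0$. The last
term of \eqref{eq:derivative} equals
$\beta^2S_0(01)\,\ell(\varphi_{01}(0))$ and is thus nonnegative.
Lemma~\ref{lem:switch}(ii) gives $g'(s)\ge\kappa$.

It follows that $g$ is strictly increasing and that
$G(0)=\lim_{s\to\infty}g(s)/(1+s)\ge\kappa$. So $G$ has at most one
zero, is positive to its left, and is negative to its right. Let $\tau$
be this zero, or let $\tau=2$ if there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} for $\delta>0$]
No optimal word begins with $10$ at a belief below $\tau$, or with $01$
at a belief above $\tau$. Therefore
\begin{equation}\label{eq:persist}
\begin{aligned}
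 p\in A_1,\ p<\tau&\ \Longrightarrow\ \varphi_1(p)\in A_1,\\
 p\in A_0,\ p>\tau&\ \Longrightarrow\ \varphi_0(p)\in A_0.
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{eq:sides}
 \tau>\pi_1\ \Longrightarrow\ A_1\subseteq[\tau,\infty),
 \qquad
 \tau<\pi_0\ \Longrightarrow\ A_0\subseteq(-\infty,\tau].
\end{equation}
Suppose that $\tau>\pi_1$ and that some $p<\tau$ lies in $A_1$. Its
$\varphi_1$-orbit stays below $\tau$ and tends to $\pi_1$. By
\eqref{eq:persist} and closedness, $\pi_1\in A_1$. As $\varphi_1$ fixes
$\pi_1$,
\[
 Q_{10}(\pi_1)-V(\pi_1)
 =\beta S_{\pi_1}(1)\bigl(Q_0(\pi_1)-V(\pi_1)\bigr)
 \le Q_{01}(\pi_1)-V(\pi_1).
\]
Thus $G(\pi_1)\le0$, contrary to $\tau>\pi_1$. The second implication in
\eqref{eq:sides} follows by relabelling.

Recall that $\pi_1<\pi_0$. If $\pi_1<\tau<\pi_0$, then \eqref{eq:sides}
proves the theorem. By symmetry, it remains to treat $\tau\ge\pi_0$. In
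this case $0\notin A_1$, and every belief $p\le\tau$ lies in $A_0$, by
\eqref{eq:sides} and closedness. The map $\varphi_0$ sends $A_0$ into
itself. For $p\le\tau$ this holds because
$\varphi_0(p)\le\max(p,\pi_0)\le\tau$, and for $p>\tau$ it is
\eqref{eq:persist}. Hence $A_0$ is exactly the set where $0^\infty$ is
optimal. This is the zero set of the nonnegative convex function
$x_pv(0^\infty)-V(p)$, so it is an interval $[0,t]$.

Suppose that a word $1u$ is optimal at some $p\in(0,t)$. The affine
function $y\mapsto x_y(v(1u)-v(0^\infty))$ is nonnegative on $[0,t]$ and
vanishes at $p$, so it vanishes identically. Then $0\in A_1$, a
contradiction. Thus $A_1\subseteq[t,1]$.
\end{proof}

\subsection{Negatively correlated motion}

Let $\mathcal F$ be the set of infinite words that either alternate
forever or alternate for finitely many steps and are then constant. It
includes the two constant words.

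\begin{proof}[Proof of Theorem~\ref{thm:order} for $\delta<0$]
Apply Lemma~\ref{lem:repeat} at the first repeated letter of an optimal
word, if there is one. This shows that at each $p\in A_i$, some word of
$\mathcal F$ beginning with $i$ is optimal.

Let $d(w)=[v(w)]_1-[v(w)]_0$ be the slope of $p\mapsto x_pv(w)$. With
$h=Pv(u)$ we have $h_1-h_0=\delta d(u)$, so \eqref{eq:v} gives
\[
 d(1u)=\beta\delta d(u)-\beta(1-a_1)h_1,\qquad
 d(0u)=\beta\delta d(u)+\beta(1-a_0)h_0.
\]
We claim that every $w\in\mathcal F$ satisfies
\begin{equation}\label{eq:slopes}
\begin{aligned}
 d(w)&\le-\tfrac12\beta c_*(1-a_1)&&\text{if }w_1=1,\\
 d(w)&\ge\tfrac12\beta c_*(1-a_0)&&\text{if }w_1=0.
\end{aligned}
\end{equation}
For a constant word, solve the recursion and use $1<1-\beta\delta<2$.
Since $\delta<0$, the bounds are preserved when a word is prefixed by
the letter different from its first letter. This covers the eventually
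constant words of $\mathcal F$, and the two alternating words are limits
of these.

Now choose $w,w'\in\mathcal F$ optimal at $p,p'$, with $w_1=0$ and
$w'_1=1$. By \eqref{eq:slopes} and $a_0a_1<1$, the affine function
$y\mapsto x_y(v(w)-v(w'))$ is strictly increasing. It is nonpositive at
$p$ and nonnegative at $p'$, so $p\le p'$.
\end{proof}

\section{Palindromic switches and the index}\label{sec:index}

Fix $t\in[0,1]$. A finite or infinite word $w$ is \emph{$t$-admissible
from $p$} if the belief $\varphi_{w_1\cdots w_n}(p)$ is at least $t$
whenever $w_{n+1}=1$, and at most $t$ whenever $w_{n+1}=0$. This notion
does not involve the costs. If $t\in A_0\cap A_1$, then
Theorem~\ref{thm:order} gives $A_0=[0,t]$ and $A_1=[t,1]$. By
Lemma~\ref{lem:dp}, the optimal words are then exactly the
$t$-admissible ones. We say \emph{admissible} when $t$ is understood.

\subsection{The words that start at the threshold}

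In this subsection, assume that
\begin{equation}\label{eq:middle}
 \delta>0,\qquad \pi_1<t<\pi_0.
\end{equation}
The interval $J=[\varphi_1(t),\varphi_0(t)]\subset(0,1)$ contains $t$.
Admissible steps preserve $J$: for $y\ge t$ we have
$\varphi_1(t)\le\varphi_1(y)<y$, and for $y\le t$ we have
$y<\varphi_0(y)\le\varphi_0(t)$. By Lemma~\ref{lem:switch}(i),
\begin{equation}\label{eq:gap}
 \varphi_1(y)\le\varphi_{01}(t)<\varphi_{10}(t)\le\varphi_0(y')
 \qquad(y,y'\in J).
\end{equation}
The itineraries of interval maps with such a gap are well understood;
see \cite{Keener,DS}. We prove the two statements that we need.

\begin{lemma}\label{lem:admissible-balanced}
Under \eqref{eq:middle}, the finite words admissible from points of $J$
form a balanced set.
\end{lemma}

\begin{proof}
The set is closed under taking factors. If it were not balanced,
Lemma~\ref{lem:balance}(i) would give words $1z1$ and $0z0$ admissible
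from points $y$ and $y'$ of $J$. By \eqref{eq:gap}, we would have
$t\le\varphi_{1z}(y)<\varphi_{0z}(y')\le t$.
\end{proof}

\begin{lemma}\label{lem:palindromes}
Under \eqref{eq:middle}, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some palindrome $z$, both $(10z)^\infty$ and $(01z)^\infty$
are admissible from $t$.
\item For some infinite word $u$, both $10u$ and $01u$ are admissible
from $t$, and $u$ has arbitrarily long palindromic prefixes $z$ with
$\varphi_{01z}(t)>t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct triples $(X,Y,z)$ of finite words such that
\begin{enumerate}[label=(\arabic*)]
\item $XY=10z$, $YX=01z$, and $z,zX,zY$ are palindromes;
\item $\varphi_X(t)<t<\varphi_Y(t)$;
\item $X$ is admissible from every point of $I^+=[t,\varphi_Y(t)]$, and
$Y$ from every point of $I^-=[\varphi_X(t),t]$.
\end{enumerate}
Begin with $X=1$, $Y=0$, and $z$ empty. For any such triple,
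\[
 \varphi_X(I^+)=[\varphi_X(t),\varphi_{YX}(t)],\qquad
 \varphi_Y(I^-)=[\varphi_{XY}(t),\varphi_Y(t)],
\]
and $\varphi_{YX}(t)<\varphi_{XY}(t)$ by (1) and \eqref{eq:gap}.

If $\varphi_{YX}(t)\le t\le\varphi_{XY}(t)$, then $\varphi_X$ maps $I^+$
into $I^-$ and $\varphi_Y$ maps $I^-$ into $I^+$. Hence (a) holds, and
we stop.

If $\varphi_{XY}(t)<t$, pass to $(XY,Y,zY)$. The two equations in (1)
persist. The relations $X^Rz=zX$ and $Y^Rz=zY$ show that $zYXY$ and
$zYY$ are palindromes, so (1) holds. Condition (2) is immediate. For
(3), the inclusion $\varphi_X(I^+)\subseteq I^-$ makes $XY$ admissible
from $I^+$. Moreover, $\pi_Y>t$ by (2), so
$\varphi_{XY}(t)>\varphi_X(t)$ and the new interval $I^-$ lies in the
old one.

In the remaining case $\varphi_{YX}(t)>t$, and we pass to $(X,YX,zX)$.
The verification is symmetric.

Suppose that the construction never stops. The first move cannot be
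repeated indefinitely, because $\varphi_{XY^k}(t)\to\pi_Y>t$, and the
same is true of the second. So both moves occur infinitely often, and
$|X|,|Y|\to\infty$. The successive palindromes $z$ are prefixes of one
infinite word $u$. The words $X$ and $Y$ are prefixes of $10u$ and
$01u$, which are therefore admissible from $t$. Each use of the second
move supplies a palindrome as required in (b).
\end{proof}

\subsection{Comparing inspection counts}

We now combine these palindromes with the switch formula
\eqref{eq:mirror}. Assumption \eqref{eq:middle} is no longer in force.

\begin{proposition}\label{prop:counts}
For every $t\in[0,1]$ there are infinite words $w^+$ and $w^-$, both
$t$-admissible from $t$, such that
\[
 N_1(t;w^+)>N_1(t;w^-)\qquad\text{or}\qquad N_0(t;w^-)>N_0(t;w^+).
\]
\end{proposition}

\begin{proof}
Suppose first that $t\ge\pi_0$. Then $0^\infty$ is admissible from $t$.
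Indeed, for $\delta>0$ the $\varphi_0$-orbit of $t$ lies in $[\pi_0,t]$.
For $\delta<0$, its even terms lie in $[\pi_0,t]$ and its odd terms are
at most $\pi_0$. Take $w^-=0^\infty$, and let $w^+$ be any admissible
word beginning with $1$. Then $N_1(t;w^+)\ge1>0=N_1(t;w^-)$. The case
$t\le\pi_1$ is symmetric.

By Lemma~\ref{lem:maps}(iii), only the case \eqref{eq:middle} remains.
Since $\varphi_{01}(t)<\varphi_{10}(t)$, we have
$\varphi_{01}(t)\le\pi$ or $\varphi_{10}(t)\ge\pi$. Relabelling the
sites exchanges these alternatives and preserves the assertion, so
assume $\varphi_{01}(t)\le\pi$. By \eqref{eq:gap}, along a word
admissible from $t$, the belief just after any letter $1$ is at most
$\pi$. Consequently, for finite words $E$ and $f$,
\begin{equation}\label{eq:suffix}
 E\text{ is admissible from }t\text{ and ends in }1f^R
 \quad\Longrightarrow\quad
 \varphi_E(t)\le\varphi_{f^R}(\pi).
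\end{equation}

For $y\in J$ and any infinite word $u$,
\[
 N_1(y;10u)-N_1(y;01u)=1-\beta S_y(0)
 +\sum_f\beta^{|f|+2}\bigl(S_y(10f)-S_y(01f)\bigr),
\]
where $f$ ranges over the words for which $f1$ is a prefix of $u$. Here
$\beta S_y(0)<1$, since $y<1$ and either $\beta<1$ or $a_0<1$.
Proposition~\ref{prop:mirror} therefore shows that
$N_1(y;10u)>N_1(y;01u)$ provided that
\begin{equation}\label{eq:criterion}
 y\le\varphi_{f^R}(\pi)\quad\text{for every prefix }f1\text{ of }u.
\end{equation}

In case (b) of Lemma~\ref{lem:palindromes}, take $w^+=10u$ and
$w^-=01u$. Each prefix $f1$ of $u$ is a prefix of one of the palindromes
$z$ in (b). Then $01z$ is admissible from $t$ and ends in $1f^R$, so
\eqref{eq:suffix} gives $t<\varphi_{01z}(t)\le\varphi_{f^R}(\pi)$. Thus
\eqref{eq:criterion} holds with $y=t$, as needed.

In case (a), take $w^+=(10z)^\infty$ and $w^-=(01z)^\infty$. We switch
one period at a time. For $k\ge0$, put
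\[
 w^{(k)}=(10z)^k(01z)^\infty,\qquad
 y_k=\varphi_{(10z)^k}(t),\qquad u=z(01z)^\infty.
\]
Admissibility gives $y_k\in J$ and $y_1\ge t=y_0$, so the sequence
$(y_k)$ is nondecreasing. The words $w^{(k+1)}$ and $w^{(k)}$ consist of
$(10z)^k$ followed by $10u$ and $01u$, respectively. Hence
$N_1(t;w^{(k+1)})-N_1(t;w^{(k)})$ is a positive multiple of
$N_1(y_k;10u)-N_1(y_k;01u)$.

Each prefix $f1$ of $u$ is a prefix of $z(01z)^n$ for some $n\ge k$. As
$z$ is a palindrome, the reversal of $z(01z)^n$ is a suffix of
$(10z)^{n+1}$. By \eqref{eq:suffix},
$y_k\le y_{n+1}\le\varphi_{f^R}(\pi)$. So \eqref{eq:criterion} holds
with $y=y_k$, and $N_1(t;w^{(k)})$ is strictly increasing in $k$. Since
$w^{(0)}=w^-$ and $w^{(k)}\to w^+$, the proof is complete.
\end{proof}

\subsection{Proofs of the main theorems}

Scaling both costs does not change the optimal sites. Let $\Delta(p,r)$
denote $Q_1(p)-Q_0(p)$ for the costs $c_0=1$ and $c_1=r$. It is
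continuous by Lemma~\ref{lem:dp}.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Fix $t\in[0,1]$. We have
\[
 r\le Q_1(t)\le rN_1(t;1^\infty),\qquad
 1\le Q_0(t)\le N_0(t;0^\infty).
\]
Thus $\Delta(t,r)$ is negative for small $r$ and positive for large $r$,
and it has a zero. At any zero $r$, we have $t\in A_0\cap A_1$, so the
words $w^\pm$ of Proposition~\ref{prop:counts} are both optimal at $t$.
Equating their costs gives
\[
 r\bigl(N_1(t;w^+)-N_1(t;w^-)\bigr)=N_0(t;w^-)-N_0(t;w^+).
\]
One side is positive, hence both are. The words $w^\pm$ do not depend on
$r$, so the zero is unique and equals
\begin{equation}\label{eq:index}
 \gamma(t):=\frac{N_0(t;w^-)-N_0(t;w^+)}{N_1(t;w^+)-N_1(t;w^-)}.
\end{equation}
It follows that $\Delta(t,r)$ has the sign of $r-\gamma(t)$, which is
the stated rule.

Let $t<t'$ and take $r=\gamma(t)$. Then $t\in A_1$, so $t'\notin A_0$ by
Theorem~\ref{thm:order}. This means that $\gamma(t')>\gamma(t)$.
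Finally, the sets $\{\gamma<r\}$ and $\{\gamma>r\}$ are open because
$\Delta$ is continuous. Hence $\gamma$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ross}]
For regular data, Theorem~\ref{thm:index} gives
\begin{equation}\label{eq:closed}
 p\le p',\quad r\le r',\quad \Delta(p,r')<0
 \quad\Longrightarrow\quad\Delta(p',r)\le0.
\end{equation}
Arbitrary data are a limit of regular data with the same $\beta$, and
$\Delta$ converges along such a sequence by Lemma~\ref{lem:dp}. The
hypothesis of \eqref{eq:closed} is a strict inequality and its
conclusion is a weak one, so \eqref{eq:closed} holds for all data. Put
\[
 t(r)=\inf\{p\in[0,1]:\Delta(p,r')<0\text{ for some }r'\ge r\},
\]
with $\inf\varnothing=\infty$. This function is nondecreasing. For
$p<t(r)$, we have $\Delta(p,r)\ge0$ by definition. For $p\ge t(r)$, we
have $\Delta(p,r)\le0$ by \eqref{eq:closed} and continuity. The
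threshold policy thus always inspects an optimal site, and it is optimal
by Lemma~\ref{lem:dp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Let $\delta<0$. We saw in Section~\ref{sec:threshold} that some word of
$\mathcal F$ is optimal. If it alternated forever, taking limits of its
beliefs would give $\pi_{10}\in A_1$ and $\pi_{01}\in A_0$. But
$\varphi_{10}(\pi_{01})<\pi_{01}$ by Lemma~\ref{lem:switch}(i), so
$\pi_{10}<\pi_{01}$. This contradicts Theorem~\ref{thm:order} and proves
(i).

Now let $\delta>0$ and $r=c_1/c_0$. Suppose that $r\ge\gamma(\pi_0)$, so
that $\pi_0\in A_0$. An optimal word contains a zero, because
$\varphi_1$-orbits tend to $\pi_1\notin A_1$. If a zero is used at a
belief $y\ne\pi_0$, the next belief lies strictly between $y$ and
$\pi_0$. It is then outside $A_1$ and different from $\pi_0$, so by
induction only zeros follow. If a zero is used at $\pi_0$, the belief
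stays there until a one moves it below $\pi_0$, after which only zeros
follow. Thus at most one letter $1$ follows the first zero. The word has
the required form, with frequency $0$. Symmetrically, for
$r\le\gamma(\pi_1)$ it has the required form, with frequency $1$.

Otherwise $r=\gamma(t)$ with $\pi_1<t<\pi_0$. From a belief above $J$,
an optimal word uses ones until the belief enters $J$. It does enter,
since the orbit tends to $\pi_1<t$ and $\varphi_1(y)\ge\varphi_1(t)$ for
$y\ge t$. Beliefs below $J$ are treated symmetrically. By
Lemma~\ref{lem:admissible-balanced}, the rest of the word is balanced,
and all such words have a common frequency $\rho(t)$.

We have now defined $\rho(t)$ for all $t\in[\pi_1,\pi_0]$, with
$\rho(\pi_1)=1$ and $\rho(\pi_0)=0$. For each such $t$, the words that
are $t$-admissible from $t$ are balanced. Let $t_k\to t$ in this
interval, and choose for each $k$ an infinite word that is
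$t_k$-admissible from $t_k$. Along any subsequence on which these words
converge, the limit is $t$-admissible from $t$. Comparing prefixes of
length $n$ by Lemma~\ref{lem:balance}(ii) gives
$|\rho(t_k)-\rho(t)|\le2/n$ for large $k$ in the subsequence. By
compactness, $\rho$ is continuous, and so it takes every value in
$[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bandit}]
If $\delta=0$, the next belief is always $\pi$, and the index is
$(1-\epsilon)p$. Assume $\delta\ne0$, and consider the regular search
data $a_0=1$, $a_1=\epsilon$. Playing in every period maximizes the
probability of a success in each period. Hence resting is never optimal
when $m<0$.

Let $m\ge0$. Subtracting $m$ from the reward in every period turns the
subsidy into a charge for playing. Let $U_m$ be the value function after
this change. It is bounded and nonnegative, and it is continuous and
nonincreasing in $m$. A success is followed by the belief $P_{11}$. With
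$B(m)=1+\beta U_m(P_{11})$, the optimality equation reads
\[
 U_m(p)=\max\Bigl\{\beta U_m(\varphi_0(p)),\
 -m+(1-S_p(1))B(m)+\beta S_p(1)U_m(\varphi_1(p))\Bigr\}.
\]
Substituting $U_m=B(m)/\beta-V$ turns this, action by action, into
\eqref{eq:bellman} with
\[
 c_0=\frac{1-\beta}{\beta}B(m),\qquad c_1=c_0+m.
\]
As $\beta<1$, that equation has only one bounded solution on $[0,1]$. By
Theorem~\ref{thm:index}, resting is therefore optimal at $p$ exactly
when
\[
 \gamma(p)\le r(m):=1+\frac{\beta m}{(1-\beta)B(m)}.
\]
Since $B$ is positive, continuous and nonincreasing, $r$ is an
increasing homeomorphism from $[0,\infty)$ onto $[1,\infty)$. At belief
$0$ both actions surely fail and lead to the same belief, so
$\gamma(0)=1$. The arm is thus indexable, with Whittle index
$r^{-1}\circ\gamma$.
\end{proof}

\section{Special cases and examples}

\subsection{Closed forms for the index}

Outside the range \eqref{eq:middle}, the index is a ratio of affine
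functions on each of at most three intervals. Put
$n_i=(I-\beta M_i)^{-1}\one$, so that $N_i(p;i^\infty)=x_pn_i$.

\begin{corollary}
For regular data,
\[
 \gamma(p)=
 \begin{cases}
  x_p(I-\beta M_1)n_0,&p\ge\max(\pi_0,\pi_1),\\[2pt]
  \bigl(x_p(I-\beta M_0)n_1\bigr)^{-1},&p\le\min(\pi_0,\pi_1),\\[2pt]
  (x_pn_0)/(x_pn_1),&\pi_0\le p\le\pi_1.
 \end{cases}
\]
When $\delta<0$, these cases cover all beliefs.
\end{corollary}

\begin{proof}
At the cost ratio $\gamma(p)$, all words that are $p$-admissible from
$p$ have the same cost. In the third case, $0^\infty$ and $1^\infty$ are
such words, as in the proof of Proposition~\ref{prop:counts}. In the
first case, use $0^\infty$ and $10^\infty$. They are admissible because
$p$ and $\varphi_1(p)$ lie in a $\varphi_0$-invariant interval with
right endpoint $p$, namely $[0,p]$ if $\delta>0$ and $[\varphi_0(p),p]$
if $\delta<0$. The second case is symmetric.
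\end{proof}

\subsection{Alternating search and the greedy rule}

Take $\beta=1$, $a_0=a_1=\frac12$, and $P_{01}=P_{10}=\frac14$. Then
\[
 M_{10}=\frac1{64}\begin{pmatrix}22&18\\9&19\end{pmatrix},
 \qquad \pi_{10}=1-\pi_{01}\approx0.557.
\]
For $\pi_{01}\le p\le\pi_{10}$, the construction in
Lemma~\ref{lem:palindromes} with $t=p$ stops at once, giving
$w^+=(10)^\infty$ and $w^-=(01)^\infty$. Summing the geometric series
yields
\[
 N_1(p;w^+)-N_1(p;w^-)=\frac{11-12p}{9},\qquad
 N_0(p;w^-)-N_0(p;w^+)=\frac{12p-1}{9}.
\]
Hence $\gamma(p)=(12p-1)/(11-12p)$ on this interval, whereas the greedy
rule uses the index $p/(1-p)$. At $p=11/20$ these equal $14/11$ and
$11/9$. With $c_1/c_0=5/4$, the greedy rule inspects site $0$, although
only site $1$ is optimal.

The first difference above is negative for $p>11/12$. Moving the
inspections of site $1$ earlier can thus reduce their expected number.
This is why the proof of Proposition~\ref{prop:counts} has to relate the
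belief to the word that follows it.

\section{Concluding remarks and open problems}

The restriction to two sites enters in three places. The beliefs are
linearly ordered, the Cayley--Hamilton identity has three terms, and the
chain is automatically reversible. The last fact is what allows
Proposition~\ref{prop:mirror} to compare the past of a search with its
mirrored future. Corollary~\ref{cor:bandit} uses in addition that a
success reveals the hidden state. The following questions are not
settled by our arguments.

\begin{problem}
For regular data with $\delta>0$, determine the Hausdorff dimension of
the set of cost ratios for which the optimal frequency is irrational.
\end{problem}

\begin{problem}
For a reversible chain on three or more sites, is the set of beliefs at
which a given site is optimal always connected?
\end{problem}

\begin{problem}
Determine when a two-state arm is indexable if playing it produces one
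of two signals, neither of which reveals the state.
\end{problem}

\end{document}
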